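\documentclass[10pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newcommand{\F}{\mathbb{F}_2}
\newcommand{\R}{\bar{\mathcal{R}}}
\newcommand{\Q}{\bar{Q}}
\newcommand{\LR}{\mathrm{Lie}^s_{\bar{\mathcal{R}}}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Sq}{\mathrm{Sq}}
\newcommand{\Pf}{\mathrm{Pf}}
\newcommand{\free}{\mathrm{Free}}
\newcommand{\B}{\mathrm{Bar}_\bullet}
\newcommand{\id}{\mathrm{id}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}
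\newtheorem{example}[theorem]{Example}

\title[Quillen homology and universal differentials]{Mod 2 Quillen homology of spectral Lie algebras and the universal differentials in the Knudsen spectral sequence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute the Quillen homology of every algebra over the monad that acts on the mod 2 homology of spectral Lie algebras. The answer is expressed through Tor over the algebra of unary operations and a Chevalley--Eilenberg complex with an explicit cubic term. We then determine all differentials in the bar spectral sequence of an iterated loop object of a free spectral Lie algebra on one generator. They follow the pattern conjectured by Zhang. As an application, we obtain the $E^2$-page of the mod 2 Knudsen spectral sequence for labeled configuration spaces in all weights. We obtain the whole spectral sequence when the labels lie in a sphere or the manifold splits off a line.
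\end{abstract}
\maketitle

\section{Introduction}

The mod 2 homology of a spectral Lie algebra carries a shifted Lie bracket and unary operations $\Q_j$, $j\geq 0$. By work of Behrens \cite{Beh} and Antol\'in-Camarena \cite{AC}, these generate all natural operations, and they assemble into a monad $\LR$. The topological Quillen homology of a spectral Lie algebra $L$ is the abutment of the bar spectral sequence
\begin{equation}\label{bar}
E^2_{s,t}=\mathrm{HQ}_{s,t}(H_*L):=\pi_{s,t}\B(\id,\LR,H_*L)\Rightarrow \mathrm{TQ}_{s+t}(L;\F).
\end{equation}

The $E^2$-page is hard to compute because the relation $[x,x]=\Q_0x$ ties the bracket to the unary operations. Zhang \cite[Theorem 1.1]{Zh} computed it for the iterated desuspensions $N_n$, $1\leq n\leq\infty$, of a free module on one generator, whose brackets vanish. For other algebras she gave an upper bound, which is attained in weights less than four. She also conjectured the differentials for $N_\infty$, the trivial algebra on one generator \cite[Conjecture 1.2]{Zh}. We compute the $E^2$-page for all algebras and establish the conjectured differentials.

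It is convenient to adjoin a unit and to replace $(s,t)$ by $(f,e)=(s+1,t-1)$. We call $f$ the \emph{bar degree} and write $H_*(\g)$ for $\F\oplus\mathrm{HQ}(\g)$ in this grading. For a $\LR$-algebra $\g$, put $T_s=\mathrm{Tor}^{\R}_s(\F,\g)$, placed in bar degree $s+1$. Here $\R$ is the algebra of unary operations. Then $T_0$ is a Lie algebra. In Section \ref{setup} we construct injections $\Q_0:T_s\to T_{s+1}$ for $s\geq1$, and an explicit map $\kappa:\Lambda^3T_0\to T_1$. Let $D$ be the coderivation of $\Lambda(T_0\oplus T_1)$ determined by the bracket $\Lambda^2T_0\to T_0$ and by $\kappa$.

A sequence $K=(k_1,\ldots,k_m)$ is \emph{$f$-admissible} if it is empty, or if
$$k_l\geq 2k_{l+1},\qquad k_m\geq 2,\qquad k_1-k_2-\cdots-k_m\leq f.$$
For $\alpha$ of bidegree $(f,e)$, the symbol $\delta_K\alpha$ has bidegree $(f+k_1+\cdots+k_m,\,2^me)$. In \cite{Zh} it is written $\gamma_I\alpha$, where $i_l=k_l-2^{m-l}$.

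\begin{theorem}[Section \ref{proofA}]\label{A}
Let $\g$ be any $\LR$-algebra. Choose bases $\mathcal B_s$ of $T_s$ for $s\geq1$, with $\Q_0\mathcal B_s\subset\mathcal B_{s+1}$. There is an isomorphism of bigraded vector spaces
$$H_*(\g)\cong H_*\big(\Lambda(T_0\oplus T_1),D\big)\otimes\Lambda\{\delta_K\alpha\}.$$
Here $\alpha\in\mathcal B_s$ with $s\geq2$, and $K$ is an $(s+1)$-admissible sequence such that:
\begin{enumerate}
\item if $\alpha\in\Q_0\mathcal B_{s-1}$, then $K$ is nonempty and ends in $3$;
\item otherwise $K$ is empty or ends in an entry at least $3$.
\end{enumerate}
\end{theorem}

For $\g=N_n$ we have $D=0$, and we recover Zhang's theorem. In this case Tor has a basis $\Q_Jx$ indexed by the set $\J_n$ of sequences
$$J=(j_1,\ldots,j_r),\qquad r\geq0,\qquad 0\leq j_l\leq j_{l+1}+1,\qquad 0\leq j_r<n.$$
Write $J'=(j_2,\ldots,j_r)$. For $I=(i_1,\ldots,i_m)$ and $a\geq0$, put
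$$I^a=(i_1+2^{m-1}a,\ \ldots,\ i_{m-1}+2a,\ i_m+a,\ a+2).$$
Consider the pairs $(I,J)$ in which $J\in\J_n$ satisfies $1\leq j_1\leq r-2$, and $I$ is $(r+1)$-admissible and is either empty or ends in an entry at least $j_1+4$. For such a pair set
$$\alpha_{I,J}=\delta_I\Q_Jx,\qquad \beta_{I,J}=\delta_{I^{j_1}}\Q_{J'}x.$$

\begin{theorem}[Theorem \ref{general}]\label{B}
For $1\leq n\leq\infty$, the bar spectral sequence of $\Omega^n\free^{s\mathcal L}(\Sigma^n\mathbb S^k)$ is isomorphic, from $E^2$ on, to the tensor product of spectral sequences
$$\mathcal E_n(x)=\Lambda\{\Q_Jx: J\in\J_n,\ j_1\geq r-1\}\otimes\bigotimes_{(I,J)}\Big(\Lambda\{\alpha_{I,J}\}\otimes\Gamma\{\beta_{I,J}\}\Big).$$
The first factor, which includes $x$, has no differentials. The factor indexed by $(I,J)$ has the single differential
$$d^{2^mj_1+1}\big(\beta_{I,J}^{[q]}\big)=\alpha_{I,J}\,\beta_{I,J}^{[q-1]},\qquad q\geq1.$$
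\end{theorem}

Here $n=\infty$ stands for the trivial algebra on $\mathbb S^k$. The divided power algebra $\Gamma\{\beta\}$ is exterior on the classes $\beta^{[2^q]}$, which are the iterated top operations on $\beta$. Thus every page is an exterior algebra on a subset of the generators of Theorem \ref{A}. In the indexing of \cite{Zh}, let $J=(a,J')$ have length $r$ and put $\beta=\gamma_{a+1}\Q_{J'}x$. The factors with $m\leq1$ give
$$d^{a+1}\beta=\Q_a\Q_{J'}x,\qquad d^{a+1}\gamma_{r+a}\beta=d^{a+1}\beta\otimes\beta,\qquad d^{2a+1}\gamma_{a+l-1}\beta=\gamma_l\,d^{a+1}\beta$$
for $a+3\leq l\leq r$. These are the formulas of the conjecture. The other factors are their iterates, and there are no further differentials.

\begin{remark}
As in \cite{Zh}, these descriptions are additive and involve a choice of generators. We name classes by duality with admissible Steenrod monomials. Theorem \ref{B} uses a basis of Tor which may differ from the standard one by a change that is triangular in $j_1$ and $j_r$. The page on which a standard basis element is hit does not depend on this choice (Remark \ref{standard}).
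\end{remark}

A proof of the conjecture by deforming the bar comonad was announced in \cite[Remark 1.3]{Zh} as work of Burklund, Senger and Zhang. To our knowledge it has not appeared, and our argument is different. We work in cohomology, where cup-$k$ products give a transgression formula of Kudo type on cochains, as in \cite{May}. The differentials that start the pattern are forced by a dimension count after many simplicial suspensions. Differentials of this shape go back to Dwyer \cite{Dw} and Turner \cite{Tu}, and related ones occur in work of Konovalov \cite{Kon}. The idea of deriving the unary operations first and then applying a Chevalley--Eilenberg complex comes from \cite{BHK} and \cite{Zh}. We apply it to $\LR$ itself, where \cite{Zh} applies it to approximating monads.

\medskip
\noindent\textbf{Application to labeled configuration spaces.}
For a parallelizable manifold $M$ and a spectrum $X$, Knudsen \cite{Kn} identified $\bigoplus_{k\geq1}B_k(M;X)$ with the topological Quillen object of a spectral Lie algebra. Theorem \ref{A} gives the $E^2$-page of the resulting spectral sequence for all $M$, $X$ and $k$ (Corollary \ref{E2}). If $X$ is a sphere, or if $M=N\times\mathbb R$ and $H_*X$ is finite-dimensional, we determine every differential (Corollary \ref{all}). In these cases the abutment was known \cite{BCT,Wu}, but we do not use it. We do not determine the differentials for arbitrary $(M,X)$, and we do not treat odd primes.

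\subsection{Outline}
Section \ref{prelim} recalls the monad $\LR$ and the Steenrod operations on cosimplicial exterior algebras. Section \ref{quillen} proves Theorem \ref{A}, Section \ref{diff} proves Theorem \ref{B}, and Section \ref{conf} treats configuration spaces.

\subsection{Conventions}
Coefficients are in $\F$, and $(-)^\vee$ is the graded dual. We write $T^s=T_s^\vee$ and $H^*(\g)=H_*(\g)^\vee$. Cochains are normalized, with cofaces $\partial^i$ and cosimplicial coboundary $d'$. A Lie algebra is always assumed to satisfy $[x,x]=0$. The empty sequence satisfies every condition of the form $j_1\geq a$ or $j_r<n$.

\section{Preliminaries}\label{prelim}

\subsection{Operations on the mod 2 homology of spectral Lie algebras}
In the shifted internal grading the bracket adds degrees, and $\Q_j$ sends degree $e$ to degree $2e+j$. The algebra $\R$ is generated by the $\Q_j$, subject to Behrens' quadratic relations. Let $\R_+$ be its augmentation ideal. A $\LR$-algebra is a graded $\R$-module with a symmetric bracket satisfying the Jacobi identity and
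$$[x,x]=\Q_0x,\qquad[\Q_jx,y]=0.$$
In particular $\Q_0\Q_j=0$.

\begin{theorem}[{\cite{Beh,AC}; see \cite[\S2.2]{Zh} for nonconnective spectra}]\label{free}
The homology of the free spectral Lie algebra on a spectrum $X$ is the free $\LR$-algebra on $H_*X$. The free $\LR$-algebra $P$ on $V$ is a free $\R$-module, and $P/\R_+P$ is the free Lie algebra on $V$. The monomials $\Q_{j_1}\cdots\Q_{j_r}$ with $j_l>j_{l+1}+1$ form a Poincar\'e--Birkhoff--Witt basis of $\R$.
\end{theorem}

For $0\leq n<\infty$, let $N_n$ be the $n$-fold desuspension of the free module on a generator of weight one. It has a basis consisting of the above monomials with $j_r\geq n$. Let $N_\infty=\F$. Priddy's theorem on PBW bases gives the following.

\begin{proposition}[{\cite{Pr1}, \cite[\S3.2]{Zh}}]\label{koszul}
The algebra $\K=\mathrm{Ext}_{\R}(\F,\F)$ is generated by classes $R^j$ dual to the $\Q_j$. It has the basis $R^J=R^{j_1}\cdots R^{j_r}$, $J\in\J_\infty$. The $R^J$ with $J\notin\J_n$ span a left ideal $\I_n$, and $\mathrm{Ext}_{\R}(N_n,\F)=\K/\I_n$.
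\end{proposition}

Let $\K_r^a$ be the span of the basis elements $R^J$ of length $r$ with $j_1\geq a$. We grade it by $\sum_l2^{l-1}j_l$. It is finite-dimensional in each degree.

\subsection{Steenrod operations}
A symmetric pairing of cosimplicial vector spaces induces Steenrod's products $\cup_k$ on cochains. They satisfy
\begin{equation}\label{cup}
d(a\cup_kb)=da\cup_kb+a\cup_kdb+a\cup_{k-1}b+b\cup_{k-1}a.
\end{equation}
This remains true for the total differential of cosimplicial cochain complexes, provided the pairing is a chain map. If $y=dz$, it follows that
\begin{equation}\label{kudo}
d(z\cup_kz+z\cup_{k+1}y)=y\cup_{k+1}y.
\end{equation}
For $c$ of cosimplicial degree $s\geq1$, Steenrod's formula expresses $c\cup_{s-1}c$ as the sum of the products $\partial^ic\,\partial^jc$ over $i<j$ with $i\equiv j$ mod 2. Suppose that $c$ is a cocycle in a cosimplicial algebra in which positive-degree elements square to zero. Then
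\begin{equation}\label{sq1}
c\cup_{s-1}c=\sum_{i<j}\partial^ic\,\partial^jc.
\end{equation}
Indeed, the difference is the product of the sum of the even cofaces with the sum of the odd cofaces, and these two sums are equal.

Let $W$ be a simplicial vector space. A class $c\in\pi^s(\Lambda^mW)^\vee$ has \emph{exterior degree} $m$ and bar degree $f=s+m$. Put $\Sq^kc=c\cup_{f-k}c$, so that $\Sq^fc=c^2$. The next lemma is classical; compare \cite{Pr2}.

\begin{lemma}\label{serre}
Suppose that $\pi_*W$ has finite type, and let $\{\xi\}$ be a basis of its dual. Then $\pi^*(\Lambda W)^\vee$ has a basis consisting of the square-free monomials in the classes $\Sq^K\xi$, where $\xi$ has bar degree $f$ and $K$ is $f$-admissible.
\end{lemma}

\begin{proof}
By the K\"unneth theorem we may assume that $\pi_*W$ is one-dimensional, in degree $s$. Filter the cosimplicial algebra of functions $W\to\F$ by polynomial degree. Its associated graded is $(\Lambda W)^\vee$, and its cohomology is $H^*(K(\F,s))$.

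The substitution $i_l=k_l-2^{m-l}$ identifies the $\Sq^K$ with the usual admissible operations of excess at most $s$. By Serre \cite{Se}, the square-free monomials in these form a basis of $H^*(K(\F,s))$. By Bousfield's computation of $\pi_*\Lambda W$ (see \cite[Theorem 3.19]{HM}), the number of monomials in each bar degree and exterior degree equals the dimension of the corresponding part of $\pi_*\Lambda W$. Hence the spectral sequence collapses, and the monomials of exterior degree at most $m$ form a basis of the $m$th filtration stage. Now pass to the associated graded.
\end{proof}

\begin{lemma}\label{family}
Let $\xi$ have bar degree $f$, and let $0\leq a\leq f-2$. Let $I$ range over the $(f+1)$-admissible sequences that are empty or end in an entry at least $a+4$. Then the powers $(\Sq^{I^a}\xi)^{2^q}$, $q\geq0$, list without repetition the classes $\Sq^K\xi$ for which $K$ is $f$-admissible and ends in $a+2$.
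\end{lemma}

\begin{proof}
If we ignore excess, $I\mapsto I^a$ is a bijection onto the admissible sequences ending in $a+2$. For nonempty $I$ it lowers the excess by two. So the $I^a$ in question are $(a+2)$ and the longer sequences of excess less than $f$. The remaining $K$ have length at least two and excess exactly $f$. These are the ones whose first operation is a square. Remove such operations one at a time.
\end{proof}

\section{Computing the Quillen homology}\label{quillen}

\subsection{The Chevalley--Eilenberg complex}\label{setup}
Let $\g$ be a simplicial $\LR$-algebra, and let $P$ be the diagonal of its bar resolution. Put
$$Z=\R_+P,\qquad \fl=P/Z,\qquad V=\fl/[\fl,\fl].$$
By Theorem \ref{free}, $\fl$ is levelwise a free Lie algebra and $\pi_s\fl=T_s$. By definition $\pi_*V=\mathrm{HQ}_*(\g)$. Since $Z$ is central, the bracket of $P$ factors through a map $b:S^2\fl\to P$.

Let $C$ be the total complex of $(\Lambda\fl)^\vee$. Its differential is $d=d'+d''$, where $d''$ is the Chevalley--Eilenberg differential. Free Lie algebras have no homology above degree one. Therefore $\F\oplus V^\vee\to C$ is a quasi-isomorphism, and $H^*(C)=H^*(\g)$.

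Let $G^m\subset C$ be the part of exterior degree at least $m$. This filtration is finite in each bar degree. A cochain $c\in G^m$ with $dc\in G^{m+1}$ has a \emph{leading term} in $\pi^*(\Lambda^m\fl)^\vee$. We say that a cohomology class has a given leading term if one of its representatives does. Leading terms are compatible with products and with the operations $\Sq^k$.

Since $P$ is a free $\R$-module, $Z/\R_+Z=\bigoplus_{j\geq0}\Q_j\fl$. Let $p_j:Z\to\fl$ be the projections, and let $\partial:T_{s+1}\to\pi_sZ$ be the connecting map. The action of $\K$ on $T^*$ is given by $R^j\xi=\xi\circ p_j\circ\partial$. The map $\Q_0:\fl\to Z$ is a section of $p_0$.

Suppose now that $\g$ is constant. For $s\geq1$ the map $\partial$ is an isomorphism, so $\Q_0$ induces an injection $\Q_0:T_s\to T_{s+1}$. Its dual $\rho$ satisfies $\rho R^0=\id$ and $\rho R^j=0$ for $j>0$. In low degrees there is an exact sequence
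$$0\to T_1\to\R_+\otimes_{\R}\g\to\g\to T_0\to0,\qquad\text{where }\R_+\otimes_{\R}\g=\pi_0Z.$$

\begin{construction}\label{kappa}
Choose a linear section $\sigma:T_0\to\g$. By working on a basis, choose a symmetric bilinear map $\nu:T_0\times T_0\to\R_+\otimes_{\R}\g$ that lifts $[\sigma x,\sigma y]+\sigma[x,y]$ and satisfies $\nu(x,x)=\Q_0\otimes\sigma x$. Set
$$\kappa(x,y,z)=\nu([x,y],z)+\nu([y,z],x)+\nu([z,x],y).$$
This map is alternating. It takes values in $T_1$ by the Jacobi identities in $\g$ and $T_0$.
\end{construction}

\subsection{Lifting the generators}
We now decide what happens to each generator of Lemma \ref{serre} for $W=\fl$.

\begin{lemma}\label{lift}
For any simplicial $\g$ and $j\geq1$, the operation $R^j$ lifts naturally to a map $R^j:T^s\to H^{s+2}(\g)$. If $\g$ is constant and $s\geq2$, then every $\xi\in T^s$ with $\rho\xi=0$ is the leading term of a cocycle.
\end{lemma}

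\begin{proof}
The kernel of the bracket $\Lambda^2\fl\to\fl$ is spanned by Jacobi elements, because $\fl$ is levelwise free. So an element of $S^2\fl$ that $b$ sends into $Z$ is a sum of Jacobi elements and squares. It follows that $[P,P]\cap Z=\Q_0\fl$. We obtain a natural exact sequence
$$0\to Z/\Q_0\fl\to P/[P,P]\to V\to0.$$
Hence the composite $T_{s+1}\to\pi_sZ\to\pi_s(Z/\Q_0\fl)$ factors naturally through $\pi_{s+1}V$. The functionals in both statements factor through this composite.
\end{proof}

In the next three lemmas $\g$ is constant.

\begin{lemma}\label{d1}
Let $z$ be a cosimplicial cocycle representing a class in $T^{s+1}$, with $s\geq1$. Then $dz\in G^2$ has leading term $\Sq^2\rho[z]$.
\end{lemma}

\begin{proof}
The squares span a copy of $\fl$ in $S^2\fl$, with quotient $\Lambda^2\fl$. The map $b$ sends this short exact sequence to $Z\to P\to\fl$. It acts by $\Q_0$ on the left and by the bracket on the right. So the dual of the bracket is $\rho$ followed by the connecting map $T^s\to\pi^{s+1}(\Lambda^2\fl)^\vee$.

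To compute the connecting map on a cocycle $\xi$, extend $\xi$ to the functional $xy\mapsto\xi(x)\xi(y)$ on $S^2\fl$. Since $\sum_i\partial^i\xi=0$, the coboundary of this functional is
$$\sum_i\partial^i\xi(x)\,\partial^i\xi(y)=\sum_{i\neq j}\partial^i\xi(x)\,\partial^j\xi(y).$$
By \eqref{sq1} this is $\Sq^2\xi$.
\end{proof}

\begin{lemma}\label{sq3}
For every $\xi\in T^s$ with $s\geq2$, the class $\Sq^3\xi$ is the leading term of a cocycle.
\end{lemma}

\begin{proof}
Let $c$ be a cosimplicial cocycle representing $\xi$. Then $q=dc$ is an alternating form on $\fl_s$, and $d'q=d''q=0$. Consider the alternating 4-form
$$\Pf(q)=q(x_1,x_2)q(x_3,x_4)+q(x_1,x_3)q(x_2,x_4)+q(x_1,x_4)q(x_2,x_3).$$
For arbitrary alternating forms,
$$\Pf(q+q')=\Pf(q)+qq'+\Pf(q'),\qquad d''\Pf(q)=q\,d''q.$$
One checks this by writing the forms, on a finite-dimensional subspace, as sums of products of linear forms. Applying $\Pf$ to $\sum_i\partial^iq=0$ and using \eqref{sq1} gives $d\,\Pf(q)=q\cup_{s-1}q$. By \eqref{kudo}, the cochain
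$$c\cup_{s-2}c+c\cup_{s-1}q+\Pf(q)$$
is a cocycle. Its leading term is $\Sq^3\xi$.
\end{proof}

\begin{lemma}\label{cubic}
Every $\eta\in T^1$ is the leading term of a cochain $c_\eta$ with $dc_\eta=\eta\circ\kappa\in(\Lambda^3T_0)^\vee\subset C$.
\end{lemma}

\begin{proof}
Extend $\eta$ to a functional $\phi$ on $\pi_0Z$. Regard $\phi$ as a functional on $Z_0$, and extend it to a functional $\psi$ on $P_0$. Then $d'\psi$ vanishes on $Z_1$, so it descends to a cocycle $c_1$ on $\fl_1$. This cocycle represents $\eta$.

The symmetric form $c_2=\psi b+\phi\nu$ on $\fl_0$ is alternating, since both summands send $(x,x)$ to $\phi(\Q_0x)$. The form $\phi\nu$ is pulled back from $T_0$, so $d'c_2=d'(\psi b)=d''c_1$. The Jacobi identity in $P_0$ gives $d''c_2=\eta\circ\kappa$. Take $c_\eta=c_1+c_2$.
\end{proof}

\subsection{Proof of Theorem \ref{A}}\label{proofA}
Assume first that $T_*$ has finite type, and work with the dual bases. If $\xi$ is dual to $\alpha\in\mathcal B_s$, write $\xi^+$ for the element dual to $\Q_0\alpha$. Then $\rho\xi^+=\xi$, and $\rho$ kills the other basis elements.

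Suppose that $z\in G^m$ and $y=dz\in G^{2m}$. Formula \eqref{kudo} produces a new such pair, whose leading terms are $\Sq^i$ applied to those of $z$ and $y$. Start from Lemma \ref{d1} and iterate. For each $\xi\in T^{\geq1}$ in the basis, and each $I$ as in Lemma \ref{family} with $a=0$, we obtain cochains $z$ and $y=dz$ with leading terms $\Sq^I\xi^+$ and $\Sq^{I^0}\xi$.

By Lemma \ref{family}, these $z$ and the powers $y^{2^q}$ account for two sets of generators:
\begin{itemize}
\item all $\Sq^K\xi$ with $K$ ending in 2;
\item all $\Sq^K\xi^+$ with $K$ empty or ending in an entry at least 4.
\end{itemize}
The remaining generators are the basis of $T^0\oplus T^1$ and the classes $\Sq^K\xi$ with $K$ as in the theorem. Each of the latter is the leading term of a cocycle $c_{K,\xi}$. To see this, apply Steenrod operations to the cocycles of Lemmas \ref{lift} and \ref{sq3}.

Now form the filtered complex
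$$\M=\big(\Lambda(T^0\oplus T^1),D^\vee\big)\otimes\Lambda\{c_{K,\xi}\}\otimes\bigotimes_{(z,y)}\big(\Lambda\{z\}\otimes\F[y]\big),\qquad dz=y.$$
Order the generators, and map each monomial to the corresponding cup product in $C$, using $c_\eta$ for $\eta\in T^1$. The subalgebra $(\Lambda T_0)^\vee\subset C$ consists of $d'$-cocycles of cosimplicial degree zero, so it is central. By Lemma \ref{cubic}, the map $\M\to C$ is therefore a filtered chain map. By Lemma \ref{serre} it induces an isomorphism on the cohomology of the associated graded. Hence it is a quasi-isomorphism. Each factor $\Lambda\{z\}\otimes\F[y]$ has cohomology $\F$, so the theorem follows in this case.

For general $\g$, call a family of cochains \emph{locally finite} if every chain is killed by all but finitely many members. The coordinates of the bases of $T_*$ form such a family. The lifts in Lemmas \ref{lift}--\ref{cubic} can be made for all coordinates at once, by extending linear maps into $T_*$. Local finiteness is preserved by $d$, by $\Pf$ and by the products $\cup_k$. So the monomials above define a filtered chain map from the total complex of $\Lambda\fl$ to the homological form of $\M$. It is an isomorphism on the homology of the associated graded, by Lemma \ref{serre} and passage to filtered colimits. \qed

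\medskip
Let $S^{s,e}$ denote the trivial simplicial algebra on $(S^1)^{\wedge s}\otimes\F x$, where $x$ has weight one and degree $e$. In this case $T^*=\K\iota$, where $\iota$ has bar degree $s+1$.

\begin{corollary}\label{basis}
Suppose that $T_*$ has finite type and that one of the following holds:
\begin{enumerate}
\item $\g$ is constant, and all elements of $T^0$ and $T^1$ are leading terms of cocycles;
\item $\g=S^{s,e}$ with $s\geq2$.
\end{enumerate}
For each basis element of $T^0\oplus T^1$, and each $\Sq^K\xi$ with $K$ as in Theorem \ref{A}, choose any class in $H^*(\g)$ with that leading term. Then the square-free monomials in these classes form a basis of $H^*(\g)$.
\end{corollary}

\begin{proof}
Run the proof above with the chosen cocycles, and with zero in place of $D^\vee$. For $S^{s,e}$ the resolution $P$ is acyclic in weights greater than one. So $\partial$ is an isomorphism in those weights, and the proofs of the lemmas apply. In weight one, $\iota$ is a cocycle, and we put $\rho\iota=0$.
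\end{proof}

\section{Differentials in the bar spectral sequence}\label{diff}

\subsection{Operations on cochains}
The spectral Lie operad has homology in a single degree in each arity. We can therefore model $\F$-linear spectral Lie algebras as algebras over the dg operad $\mathcal O$ given by the aritywise tensor product of the shifted Lie operad and the Barratt--Eccles operad. Let $\T=\bigoplus_w\T_w$ be its monad.

For a simplicial $\mathcal O$-algebra $L$, let $Y$ be the diagonal of $\B(\id,\T,L)$. Let $A(L)$ be the dual of the total complex of $Y$, with a unit adjoined. Let $F^f\subset A(L)$ be the part of bar degree at least $f$. This filtration gives the dual of \eqref{bar}, with $E_2=H^*(H_*L)$. Our algebras are positively weighted, and the filtration is finite in each weight. We regard $S^{s,e}$ as a trivial $\mathcal O$-algebra.

Dividing the bar resolution by the terms of arity at least three gives an extension of $Y$ by $\T_2Y$. The extension is levelwise split. Its connecting map is thus a map of bicomplexes
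$$\Delta:N_sY\to N_{s-1}\T_2Y.$$
On homology we have $H_*Y=V$ and $H_*\T_2Y=S^2V\oplus\bigoplus_{j\geq1}\Q_jV$.

For $j\geq1$, let $R^j$ act on $E_2$ by restriction to $T^*$, followed by the lift of Lemma \ref{lift}. By the construction of that lift, $R^j\xi$ is $\Delta^*$ of the functional $\xi$ on the summand $\Q_jV$. For $\zeta\in\K^1_r$, we define $\zeta\iota\in E_2(A(S^{s,e}))$ using the same lifts.

\begin{lemma}\label{transgress}
There are products $\cup_k$ on $A(L)$ that satisfy \eqref{cup} and $F^f\cup_kF^{f'}\subset F^{f+f'-k}$. They induce the product and the Steenrod operations of $H^*(C)$ on $E_2$.

Suppose that $z\in F^f$ and $y=dz\in F^{f+a+1}$, with $a\geq1$, and let $i\leq f$. Then there is a cochain $z'\in F^{f+i}$ with $dz'\in F^{f+i+2a+1}$ such that $z'$ and $dz'$ represent $\Sq^i[z]$ and $\Sq^{i+a}[y]$ on $E_2$.
\end{lemma}

\begin{proof}
The augmentation of $\mathcal O(2)$, followed by the norm, gives a map $\T_2Y\to Y\otimes Y$ in the shifted grading. It lands in the symmetric tensors. Its dual is thus a symmetric pairing. Compose the resulting products $\cup_k$ with $\Delta^*$.

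On $E_1$ the pairing is the exterior product $V^\vee\otimes V^\vee\to(\Lambda^2V)^\vee$. On $(\Lambda^2V)^\vee$, the map $\Delta^*$ is the connecting map of
$$0\to\Lambda^2V\to\fl/[\fl,[\fl,\fl]]\to V\to0.$$
Let $q$ be a cosimplicial cocycle on $\Lambda^2V$, and extend it to a functional $\tilde q$ on the middle term. In $C$ we have $d\tilde q=q+\Delta^*q$. So the two sets of operations agree on $E_2$. The last assertion is \eqref{kudo} with $k=f-i$.
\end{proof}

\begin{lemma}\label{survive}
Let $\xi\in E_2$ have bar degree $f$.
\begin{enumerate}
\item Let $j\geq2$. Suppose that $\xi$ is represented by $z$ with $y=dz\in F^{f+j}$, and that $R^{2j-1}[y]=0$. Then $R^j\xi$ survives to $E_{j+1}$.
\item If $\xi$ is a permanent cycle and $j\geq\max(1,f-1)$, then $R^j\xi$ is a permanent cycle.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\xi$ have internal degree $e$, and suppose that $dz\in F^{f+q}$. Discard the components of $z$ of bar degree at least $f+q$. The remaining components and their cosimplicial coboundaries define a map from the usual staircase bicomplex. By duality and the Dold--Kan correspondence, this is a map $Y\to W$ of simplicial chain complexes. The simplicial vector space $H=H_*W$ has two homotopy classes. They are dual to $z$ and $y$, and have bidegrees $(f,e)$ and $(f+q,e-q+1)$.

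Using $\Delta$, we get a map from the spectral sequence of $(\T_2W)^\vee$ to that of $A(L)$. The $E_2$-page of the source consists of the following:
\begin{itemize}
\item the cohomotopy of $(S^2H)^\vee$, in internal degrees at most $2e$;
\item classes $R^iz$ for $i\geq1$, in internal degree $2e+i$;
\item classes $R^iy$ for $i\geq1$, in internal degree $2e-2q+2+i$, lying $q$ bar degrees above the $R^iz$.
\end{itemize}
The differential $d_k$ lowers internal degree by $k-1$.

For (1), take $q=j$. If $k\leq j$, then $d_kR^jz$ has internal degree greater than $2e$. It therefore vanishes for $k<j$, and it is a multiple of $R^{2j-1}y$ for $k=j$. The latter class maps to zero.

For (2), take $q$ large and put $s=f-1$. Classes involving $y$ lie too high to be hit from $R^jz$ before the page $E_q$. The only other possible differential is $d_{j+1}$. It lands in cosimplicial degree $s+j+1>2s$ of $S^2$ applied to an $s$-sphere, and this group is zero.
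\end{proof}

\begin{corollary}\label{lower}
In $A(S^{s,e})$, the classes in $\K_r^j\iota$ survive to $E_{j+1}$ for all $j\geq1$. For $s=0$, the classes in $\K_r^{r-1}\iota$ are permanent cycles.
\end{corollary}

\begin{proof}
Induct on $r$, and consider $R^J\iota$. If $j_1=1$, the first claim is empty. Otherwise $R^{J'}\iota$ survives to $E_{j_1}$, since $J'$ is empty or $j_2\geq j_1-1$. The resulting class $[y]$ restricts to zero in $T^*$, because $T^*$ lies in a single bar degree in each weight. So Lemma \ref{survive}(1) applies.

For $s=0$, the weight two part is concentrated in one bar degree. It therefore consists of permanent cycles, and these include $R^0\iota$. Now apply Lemma \ref{survive}(2) inductively.
\end{proof}

\subsection{The stable range}
Write $f=s+1$. The following proposition produces the differentials from which all others are generated.

\begin{proposition}\label{root}
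Fix $s\geq0$ and $e$. For $r,j\geq1$ there is a linear surjection $u:\K_r^j\to\K_{r-1}^{j-1}$ with kernel $\K_r^{j+1}$, sending degree $j+2c$ to degree $c$, with the following property. For homogeneous $\zeta\in\K_r^j$, the class $\zeta\iota$ is represented by a cochain $z\in A(S^{s,e})$ such that $dz\in F^{f+r+j+1}$ and the class of $dz$ in $E_2$ has leading term $\Sq^{j+2}(u\zeta)\iota$.
\end{proposition}

We first describe how the proposition organizes the $E_2$-page. Given the maps $u$, choose a homogeneous basis $\{\zeta_J\}_{J\in\J_\infty}$ of $\K$ inductively by
\begin{equation}\label{adapted}
\zeta_\emptyset=1,\qquad \zeta_J=R^0\zeta_{J'}\ \text{ if }j_1=0,\qquad \zeta_J\in\K_r^{j_1}\text{ and }u\zeta_J=\zeta_{J'}\ \text{ if }j_1\geq1.
\end{equation}
The $\zeta_J$ of length $r$ with $j_1\geq a$ then form a basis of $\K_r^a$.

Let $J=(a,J')$ with $1\leq a\leq f+r-3$. The \emph{family} of $J$ consists of the \emph{sources} $\Sq^I\zeta_J\iota$ and the \emph{targets} $\Sq^{I^a}\zeta_{J'}\iota$, with $I$ as in Lemma \ref{family}. Proposition \ref{root} and repeated use of Lemma \ref{transgress} give cochains $z$ and $y=dz$ whose classes in $E_2$ have these leading terms. If $I$ has length $m$, the bar degrees of $z$ and $y$ differ by $2^ma+1$.

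\begin{lemma}\label{partition}
Let $s=0$ or $s\geq2$. Each generator $\Sq^K\zeta_J\iota$ of Corollary \ref{basis} occurs exactly once among the sources, the $2^q$th powers of the targets, and the classes $\zeta_J\iota$ with $j_1\geq f+r-2$.
\end{lemma}

\begin{proof}
The case of empty $K$ is immediate. Otherwise let $k\geq3$ be the last entry of $K$. If $J$ is empty or $k\leq j_1+3$, then $(k-2,J)\in\J_\infty$. By Lemma \ref{family}, the generator is then a power of a unique target in the family of $(k-2,J)$. If $k\geq j_1+4$, then $j_1\geq1$, and the generator is a source in the family of $J$. Conversely, all of these classes satisfy the conditions of Theorem \ref{A}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{root}]
We induct on $r$, treating all $s$ at once.

\emph{Step 1: suspension.} For a functor $\Phi$ that preserves zero, there is a natural map $S^1\wedge\Phi(W)\to\Phi(S^1\wedge W)$. It gives a map $A(S^{s+1,e})\to A(S^{s,e})$ that lowers the filtration by one and preserves $\iota$. The same construction applies to $Z$ and to each $\Lambda^m\fl$. So this map commutes with the $R^j$ and respects leading terms, on which it commutes with Steenrod operations. It therefore suffices to treat each degree of $\zeta$ for one sufficiently large $s$.

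Work in weight $w=2^r$. Define the \emph{stem} of a class of bidegree $(f',e')$ to be $f'+e'-f-we$. The weight $w$ part of the bar construction is the homotopy orbits of $\mathrm{Bar}(\mathcal O)(w)\otimes|S^{s,e}|^{\otimes w}$, and $\mathrm{Bar}(\mathcal O)(w)$ lies in degrees at least $1-w$. So $A=A(S^{s,e})$ is acyclic in stems less than $(w-1)s$. Products of two or more generators have stem at least $f$. We take $s$ so large that all stems considered below are well under $s$.

\emph{Step 2: removing the known differentials.} By induction we have cochains $z$ and $y=dz$ for every family whose index has length less than $r$. Let $\M$ be the filtered complex freely spanned by those pairs which have weight $w$. By Corollary \ref{basis} and Lemma \ref{partition}, the map $\M\to A$ is injective on $E_2$. Its cokernel is
$$\K_r^1\iota\oplus\bigoplus_{j\geq1}W_j,\qquad W_j\cong\K_{r-1}^{j-1}.$$
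The first summand lies in bar degree $f+r$. The summand $W_j$ lies in bar degree $f+r+j+1$, and it is spanned by classes with leading terms $\Sq^{j+2}v\iota$ for $v\in\K_{r-1}^{j-1}$. Filter the mapping cone $A'$ by $F^qA\oplus F^{q+1}\M$. Then $E_2(A')$ is this cokernel, and $A'$ is acyclic in our range.

\emph{Step 3: counting.} Classes in $\K_r^1\iota$ have the lowest bar degree, so they cannot be hit. By acyclicity, the ranks of the differentials leaving this space in stem $c$ add up to its dimension in stem $c$.

The rank of $d_{j+1}$ on it is at most the dimension of $W_j$ in stem $c+1$. By the bijection $J\mapsto J'$, this is the dimension of $(\K_r^j/\K_r^{j+1})\iota$ in stem $c$. These upper bounds also add up to the dimension of $\K_r^1\iota$. Hence all of them are attained.

It follows that $W_j$ is unchanged up to the page $E_{j+1}$, where it is killed. It also follows that the subspace of $\K^1_r\iota$ surviving to $E_{j+1}$ has the same dimension as $\K_r^j\iota$. By Corollary \ref{lower}, the two subspaces are equal. Define $u$ to be $d_{j+1}:\K_r^j\iota\to W_j$.

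\emph{Step 4: the leading term.} Take a basis of $\K_r^1$ compatible with the subspaces $\K_r^j$, and represent it by cochains $z\in A$ as in Corollary \ref{lower}. Adjoining the pairs $(z,dz)$ to $\M$ gives a filtered map to $A$ that is an isomorphism on $E_2$ in our range. So the spectral sequence of $\M$ is a direct summand of that of $A$.

Let $\zeta\in\K_r^j$, and let $z$ represent $\zeta\iota$ with $dz\in F^{f+r+j+1}$. Write $[dz]=y_0+y_1$, where $y_0$ has leading term $\Sq^{j+2}(u\zeta)\iota$ and $y_1\in E_2(\M)$. In this bar degree the basis elements of $\M$ lie in $G^4$, except for the sources $\Sq^{j+2}\zeta_{J}\iota$ with $J$ of length $r-1$ and $1\leq j_1\leq j-2$. Such a source supports a nonzero $d_{2j_1+1}$, and $2j_1+1<2j-1$.

If there are any such sources, then $j\geq3$, and we may take $y_0=\Sq^{j+2}((u\zeta)\iota)$. By Corollary \ref{lower} and Lemma \ref{transgress}, this class survives to $E_{2j-1}$. Since $[dz]$ is a permanent cycle, $y_1$ survives to $E_{2j-1}$ as well. Thus $y_1$ involves none of these sources, and $[dz]$ has the required leading term.
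\end{proof}

\subsection{The universal case}
Now take $s=0$. The families are indexed by the $J$ with $1\leq j_1\leq r-2$. We impose \eqref{adapted} only for $j_1\leq r-2$, and we put $\zeta_J=R^J$ when $j_1\geq r-1$. By Corollary \ref{lower}, the latter classes are represented by cocycles $c_J$. Form the filtered complex
\begin{equation}\label{model}
\Lambda\{c_J\}\otimes\bigotimes_{(z,y)}\big(\Lambda\{z\}\otimes\F[y]\big),\qquad dz=y,
\end{equation}
with one factor for each source $z$ and its target $y$.

Map \eqref{model} to $A(S^{0,e})$ by multiplying in a fixed order, with all products bracketed from the right. This is a filtered chain map; the check needs only the Leibniz rule. The complex \eqref{model} is its own $E_2$-page. By Corollary \ref{basis} and Lemma \ref{partition}, the map is an isomorphism on $E_2$, and hence on all later pages. The dual of \eqref{model} is $\mathcal E_\infty(x)$. This proves Theorem \ref{B} for $n=\infty$.

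\begin{remark}\label{standard}
In particular, for $1\leq j\leq r-1$ the part of $\K_r^1\iota$ that survives to $E_{j+1}$ is exactly $\K_r^j\iota$. Dually, the standard class $\Q_Jx$ with $1\leq j_1\leq r-2$ is hit by $d^{j_1+1}$ and by no shorter differential.
\end{remark}

To treat finite $n$, we need the basis $\{\zeta_J\}$ to respect the ideals $\I_n$.

\begin{lemma}\label{triangular}
The basis can be chosen so that, for every $n$, the $\zeta_J$ with $J\notin\J_n$ span $\I_n$.
\end{lemma}

\begin{proof}
We claim that $u(\K_r^j\cap\I_n)\subset\I_n$ for $1\leq j\leq r-2$. Let $R^J=R^{J_0}R^{j_r}$ be a basis element with $j_1\geq j$ and $j_r\geq n$.

The class $R^{j_r}\iota$ is represented by a cocycle of pure cosimplicial degree one, that is, by a map $Y\to S^{1,2e+j_r}$. This gives a map of simplicial algebras from the bar resolution of $S^{0,e}$ to $S^{1,2e+j_r}$. We obtain a map of spectral sequences from $E_2$ on, which respects leading terms and sends the generator to $R^{j_r}\iota$. Apply Proposition \ref{root} to $S^{1,2e+j_r}$ and $R^{J_0}$. It shows that $d_{j+1}(R^J\iota)$ has a representative in $E_2$ with leading term $\Sq^{j+2}vR^{j_r}\iota$, for some $v\in\K$. It also has a representative with leading term $\Sq^{j+2}(uR^J)\iota$.

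The two representatives differ by a sum of boundaries of shorter differentials. By \eqref{model}, such boundaries lie in the ideal generated by the targets of the differentials $d_k$ with $k\leq j$. A monomial in this ideal lies in $G^3$ unless it is a single target $\Sq^{a+2}\zeta\iota$ with $a<j$. In weight $2^r$, such a target has bar degree $r+a+2$, whereas our classes have bar degree $r+j+2$. So the difference lies in $G^3$.

By Lemmas \ref{d1} and \ref{cubic}, leading terms of exterior degree two are well defined modulo the image of $\Sq^2$ on $T^*$. Since $3\leq j+2\leq r$, Lemma \ref{serre} gives $uR^J=vR^{j_r}\in\I_n$. This proves the claim.

Thus $u$ injects $(\K_r^j\cap\I_n)/(\K_r^{j+1}\cap\I_n)$ into $\K_{r-1}^{j-1}\cap\I_n$. These spaces have equal finite dimensions in corresponding degrees, so the injection is onto. We may therefore choose $\zeta_J\in\I_{j_r}$ in \eqref{adapted}. A dimension count finishes the proof.
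\end{proof}

\begin{theorem}\label{general}
Let $L$ be a positively weighted $\F$-linear spectral Lie algebra. Suppose that $H_*L$ has a finite filtration by weighted $\R$-submodules whose subquotients are modules $N_{n_b}$, $0\leq n_b\leq\infty$, on generators $x_b$ of weight one. Then the bar spectral sequence of $L$ is isomorphic, from $E^2$ on, to $\bigotimes_b\mathcal E_{n_b}(x_b)$. The same holds for a product of such algebras with rescaled weights, provided the product is finite in each weight.
\end{theorem}

\begin{proof}
Lift the $x_b$ to a basis of the weight one part of $H_*L$, and let $\{\xi_b\}$ be the dual basis. The weight one quotient of $L$ is a trivial algebra. So each $\xi_b$ is induced by a map $L\to S^{0,e_b}$.

By Proposition \ref{koszul}, $\mathrm{Ext}^r_{\R}(N_n,\F)$ is concentrated in weight $2^r$. The long exact sequences of the filtration therefore break into short ones. By Lemma \ref{triangular}, the classes $\zeta_J\xi_b$ with $J\in\J_{n_b}$ form a basis of $T^*$. This basis has the form required in Section \ref{proofA}, because $\rho$ sends $\zeta_{(0,J')}\xi_b$ to $\zeta_{J'}\xi_b$ and kills the elements with $j_1\geq1$.

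The sources and targets in the family of $J$ all have the same last index $j_r$. So the factors of \eqref{model} indexed by $\J_{n_b}$ form a tensor factor. Pull back their cochains along $L\to S^{0,e_b}$, and multiply over all $b$. The elements of $T^0$ and $T^1$ are leading terms of pulled-back cocycles, so Corollary \ref{basis} applies. Together with Lemma \ref{partition}, it shows that the resulting filtered chain map to $A(L)$ is an isomorphism on $E_2$. Now dualize.

For a product, $T^*$ is the direct sum of the corresponding groups of the factors. We pull back the cochains along the projections and argue in the same way.
\end{proof}

The homology of $\Omega^n\free^{s\mathcal L}(\Sigma^n\mathbb S^k)$ is $N_n$, so Theorem \ref{B} is a special case.

\section{Application to the Knudsen spectral sequence}\label{conf}

Let $M$ be a parallelizable $n$-manifold that is the interior of a compact manifold, and let $X$ be a spectrum. Put
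$$B_k(M;X)=\Sigma^\infty_+\mathrm{Conf}_k(M)\otimes_{h\Sigma_k}X^{\otimes k},\qquad L=\free^{s\mathcal L}(\Sigma^nX)^{M^+}.$$
Knudsen's theorem \cite{Kn} states that the topological Quillen object of $L$ is $\bigoplus_{k\geq1}B_k(M;X)$, with $k$ corresponding to the weight. The Knudsen spectral sequence is \eqref{bar} for this $L$.

The homology of $L$ is $\widetilde H^*(M^+)\otimes\LR(\Sigma^nH_*X)$, with bracket $[y\otimes v,y'\otimes v']=yy'\otimes[v,v']$. The operations $\Q_j$ are twisted by the Steenrod action on $M^+$, and the twisting raises cohomological degree \cite[\S4]{Zh}. Let $y$ range over a homogeneous basis of $\widetilde H^*(M^+)$, and let $w$ range over a basis of the free Lie algebra $\mathfrak f$ on $\Sigma^nH_*X$. By Theorem \ref{free}, the $\R$-module $H_*L$ is a direct sum indexed by the $w$. Each summand is filtered by cohomological degree, with one subquotient $N_{|y|}$ for each $y$.

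\begin{corollary}\label{E2}
For all $M$ and $X$, the $E^2$-page of the mod 2 Knudsen spectral sequence is
$$H_*\big(\Lambda(T_0\oplus T_1),D\big)\otimes\Lambda\{\delta_K\Q_J(y\otimes w)\}.$$
Here $T_0=\widetilde H^*(M^+)\otimes\mathfrak f$, and $T_1$ has a basis $\Q_j(y\otimes w)$ with $0\leq j<|y|$. The sequence $J\in\J_{|y|}$ has length $r\geq2$, and $K$ is $(r+1)$-admissible. If $j_1=0$, then $K$ ends in $3$. Otherwise $K$ is empty or ends in an entry at least $3$.
\end{corollary}

\begin{proof}
Compute Tor for each summand as in the proof of Theorem \ref{general}; this recovers the calculation in \cite[\S5.1]{Zh}. Then apply Theorem \ref{A}.
\end{proof}

\begin{example}
The cubic term cannot be omitted. Let $M$ be the punctured torus, with classes $a,b\in\widetilde H^1(M^+)$ and $c=ab$. Let $x_1,x_2\in\Sigma^nH_*X$ be independent, and put $v=c\otimes[x_1,x_2]$. Then $(a\otimes x_1)\wedge(b\otimes x_2)\wedge v$ is a cycle in the Chevalley--Eilenberg complex of $T_0$. However, $\kappa$ sends it to $\nu(v,v)=\Q_0v$, which is nonzero in $T_1$. This cancellation takes place in weight four.
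\end{example}

\begin{corollary}\label{all}
Suppose that $X$ is a sphere, or that $M=N\times\mathbb R$ and $H_*X$ is finite-dimensional. Then the mod 2 Knudsen spectral sequence is isomorphic, from $E^2$ on, to
$$\bigotimes_{y,w}\mathcal E_{|y|}(y\otimes w).$$
\end{corollary}

\begin{proof}
If $X$ is a sphere, there is only one $w$, and Theorem \ref{general} applies directly.

In the second case we use the Hilton--Milnor argument, as is done for $\mathbb R^n$ in \cite[\S4.2]{Zh}. Work $\F$-linearly. Each $w$ defines a map $L_w=\free^{s\mathcal L}(w)^{M^+}\to L$. Since $M^+$ is a suspension, $L$ is a group object. We may thus multiply these maps to obtain a map $\prod_wL_w\to L$, where the product is finite in each weight. On homology it is the sum of the individual maps, which is an isomorphism by Theorem \ref{free}. The last assertion of Theorem \ref{general} now applies.
\end{proof}

In these cases $E^\infty$ is exterior on the classes $\Q_J(y\otimes w)$ with $J\in\J_{|y|}$ and $j_1\geq r-1$. Setting $i_l=j_l-(r-l)$ turns these conditions into $0\leq i_1\leq\cdots\leq i_r<|y|$. These are the lower indices of the admissible Dyer--Lashof monomials, in agreement with the additive computations of \cite{BCT,Wu}.

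\end{document}
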